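\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ric}{\mathop{\mathrm{Ric}}\nolimits}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}

\title{Saddle points of curvature functionals and inhomogeneous solutions to the prescribed Ricci curvature problem on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a compact homogeneous space with inequivalent isotropy summands, and let $h_0$ be an invariant metric of positive Ricci curvature that is a non-degenerate saddle point, of co-index one, of the prescribed Ricci curvature functional. Denote by $\sigma$ the unit round metric on $S^2$. We prove that, for every $\kappa\in(0,1)$, the invariant tensor field $T=\Ric h_0+\kappa\sigma$ on $F\times S^2$ satisfies $\Ric g=cT$ for infinitely many pairwise non-homothetic metrics $g$ and infinitely many constants $c$. None of these metrics is homogeneous, and for all but finitely many $\kappa$, the equation has no invariant solution. We apply the result to generalised Wallach spaces and generalised flag manifolds.
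\end{abstract}

\section{Introduction}\label{sec_intro}

Given a positive-definite $(0,2)$-tensor field $T$ on a closed manifold $M$, the prescribed Ricci curvature problem asks for a Riemannian metric $g$ and a constant $c>0$ such that
\begin{align}\label{eq_PRC}
\Ric g=cT.
\end{align}
This formulation goes back to Hamilton~\cite{H84} and DeTurck~\cite{D85}. We refer to~\cite[Chapter~5]{B87} and~\cite{BP19} for its history.

Much of what is known about~\eqref{eq_PRC} concerns the case where $M$ is a homogeneous space and both $T$ and $g$ are invariant. Solutions are then, up to scaling, the critical points of the scalar curvature functional $S$ on the set $\mathcal M_T$ of invariant metrics with $\tr_gT=1$; see~\cite{P16}. Conditions for $S$ to have a global maximum were found by Gould and Pulemotov~\cite{GP22}, Pulemotov~\cite{P18}, and Pulemotov and Ziller~\cite{PZ21}. Saddle points were obtained in~\cite{PZ23}, and generic local invertibility of the Ricci map in~\cite{LW22}. These works also exhibit many $T$ for which no invariant solution exists.

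The restriction to invariant $g$ leaves three basic questions about~\eqref{eq_PRC} unanswered. Must a solution be homogeneous when $T$ is? If there is no invariant solution, is there no solution at all? Is the set of admissible constants $c$ finite, as it is in the invariant setting? There are reasons to hope for positive answers. Hamilton~\cite{H84} and DeTurck and Koiso~\cite{DK84} showed that the round sphere and, more generally, irreducible symmetric spaces of compact type are determined by their Ricci tensors among all metrics. The continuous families of solutions in~\cite{PZ21} consist of homogeneous metrics, and $c$ is constant along each family.

The present paper answers all three questions in the negative. Our main result, Theorem~\ref{thm_main}, starts from a homogeneous space $F$ and a metric $h_0$ on $F$ that is a saddle point of the kind studied in~\cite{PZ23}. It solves~\eqref{eq_PRC} on $M=F\times S^2$ for
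\begin{align*}
T=\Ric h_0+\kappa\sigma,
\end{align*}
where $\sigma$ is the round metric of curvature~1 and $\kappa$ is \emph{any} number in $(0,1)$. For each such $T$, we find infinitely many inhomogeneous solutions with pairwise distinct constants $c$. By Theorem~\ref{thm_none}, invariant solutions exist only for finitely many $\kappa$. We are not aware of earlier examples of either phenomenon with $T$ positive-definite on a closed manifold. For comparison, the existence theorem of Buttsworth and Krishnan~\cite{BK20} on products of spheres allows a separate constant for each factor, whereas~\eqref{eq_PRC} has only one.

The mechanism is as follows. If the sphere is large compared with $F$, the metric on $F$ can oscillate about $h_0$ as a function on the sphere, in the direction in which $S$ increases. An oscillation of small amplitude and high frequency contributes a definite amount to the curvature of the sphere. We show that this contribution can make up the deficit $1-\kappa$, whatever its size. There is one solution for every sufficiently large number of oscillations.

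Several ideas here come from other problems. Bifurcation from product metrics as one factor grows is familiar from the Yamabe problem~\cite{LPZ12} and from the instability of black strings~\cite{GL93}. The averaged effect of high-frequency waves on curvature is a classical topic in relativity~\cite{Bu89}. Infinite families of Einstein metrics of cohomogeneity one, also distinguished by oscillation, were constructed by B\"ohm~\cite{Bo98} through a different mechanism. Our topological tool is Rabinowitz's global bifurcation theorem~\cite{R71}. The main work lies in a priori estimates that hold uniformly in the frequency.

Section~\ref{sec_prelim} reduces~\eqref{eq_PRC} to a boundary-value problem, and Section~\ref{sec_gen} contains the general results. Section~\ref{sec_Wallach} verifies their hypothesis on all generalised Wallach spaces with inequivalent isotropy summands and a non-zero structure constant. The smallest example is the 8-dimensional manifold $SU(3)/T^2\times S^2$. Section~\ref{sec_flag} does the same for all generalised flag manifolds of simple groups with second Betti number at least~2. In that case, $T$ can be taken arbitrarily close to a K\"ahler--Einstein metric.

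Our manifolds are products, although the solutions are not product metrics. We do not treat homogeneous spaces $M$ of simple groups. Nor do we decide whether a manifold of positive Ricci curvature can carry a positive-definite $T$ for which~\eqref{eq_PRC} has no solution of any kind.

\section{Preliminaries}\label{sec_prelim}

Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup. Set $F=G/H$ and $n=\dim F\ge2$. Fix an $\Ad(G)$-invariant scalar product $Q$ on the Lie algebra of $G$. Throughout the paper, we assume the isotropy representation splits into pairwise inequivalent irreducible summands $\mathfrak m_1,\ldots,\mathfrak m_s$ of dimensions $d_1,\ldots,d_s$.

\subsection{The scalar curvature functional and its Hessian}\label{subsec_Hess}

Every invariant metric on $F$ has the form $h=\sum_ix_iQ|_{\mathfrak m_i}$ with $x_i>0$. Its scalar curvature is
\begin{align}\label{eq_S}
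S(h)=\frac12\sum_i\frac{d_ib_i}{x_i}-\frac14\sum_{i,j,k}[ijk]\frac{x_k}{x_ix_j}.
\end{align}
Here, the Killing form equals $-b_iQ$ on $\mathfrak m_i$, and the structure constants $[ijk]\ge0$ are symmetric in their indices; see~\cite{WZ86}. The gradient of $S$ at $h$ is $-\Ric h$.

Fix an invariant metric $h_0$ such that $T_F=\Ric h_0$ is positive-definite. Equip
\begin{align*}
V=\Big\{w\in\mathbb R^s\,\Big|\,\sum_id_iw_i=0\Big\}
\end{align*}
with the scalar product $\langle w,\tilde w\rangle=\sum_id_iw_i\tilde w_i$. For $w\in V$ and $c\in\mathbb R$, define
\begin{align*}
h_w=\sum_ie^{2w_i}h_0|_{\mathfrak m_i},\qquad \Psi(w)=\tr_{h_w}T_F,\qquad \Phi_c(w)=S(h_w)-c\Psi(w).
\end{align*}
The function $\Phi_1$ and its gradient vanish at~0. Hence there is a symmetric operator $\Gamma$ on $V$ with
\begin{align*}
\Phi_1(w)=\langle\Gamma w,w\rangle+O(|w|^3).
\end{align*}
Since $S(h_w)/\Psi(w)=1+\Phi_1(w)/\Psi(w)$, the operator $\Gamma$ has the same signature as the Hessian of $S|_{\mathcal M_{T_F}}$ at the appropriate multiple of $h_0$.

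To compute this signature, write $h_0=\sum_ix_iQ|_{\mathfrak m_i}$ and replace $1/x_i$ by $(1+\epsilon\xi_i)/x_i$. The trace of $T_F$ is affine in $\epsilon$. By~\eqref{eq_S}, the second derivative of $S$ at $\epsilon=0$ equals
\begin{align}\label{eq_Hess}
\mathcal Q(\xi)&=-\frac16\sum_{i,j,k}\frac{[ijk]}{x_ix_jx_k}\,q_{ijk}(\xi),\\
q_{ijk}(\xi)&=\big(x_i(\xi_i-\xi_k)+x_j(\xi_j-\xi_k)\big)^2+\big(x_k^2-(x_i+x_j)^2\big)(\xi_i-\xi_k)(\xi_j-\xi_k).\notag
\end{align}
The expression $q_{ijk}$ is symmetric in $i,j,k$. The form $\mathcal Q$ descends to $\mathbb R^s$ modulo constant vectors, and there it has the same signature as $\Gamma$.

\subsection{Metrics of cohomogeneity one}

Write $\sigma=dt^2+\sin^2t\,d\theta^2$. We look for metrics of the form
\begin{align}\label{eq_ansatz}
g=dr^2+A(r)^2d\theta^2+e^{2\tau(r)/n}h_{w(r)},
\end{align}
where $r$ is a reparametrisation of $t$. Dots denote derivatives in $r$. Set $L=\dot A/A+\dot\tau$ and consider the system
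\begin{align}\label{eq_ODE}
\ddot w+L\dot w&=-\tfrac12e^{-2\tau/n}\nabla\Phi_c(w), &
\ddot\tau+L\dot\tau&=e^{-2\tau/n}\Phi_c(w),\notag\\
\frac{\ddot A}A+\dot\tau\frac{\dot A}A&=-\frac{b\sin^2t}{A^2}, &
\ddot t+L\dot t&=\frac{\sin t\cos t}{A^2}.
\end{align}

\begin{proposition}\label{prop_ODE}
Let $b>0$ and $c\in\mathbb R$. Suppose $(A,\tau,w,t)$ solves~\eqref{eq_ODE} on $(0,r_*]$ with $A>0$ and $\dot t>0$. Assume the following:
\begin{enumerate}
\item As $r\to0$, we have $A\to0$ and $\dot A=1+O(r)$, the derivatives $\dot\tau,\dot w,\dot t$ stay bounded, and $t/r$ has a positive limit.
\item At $r_*$, we have $\dot A=\dot\tau=0$, $\dot w=0$ and $t=\pi/2$.
\end{enumerate}
Then~\eqref{eq_ansatz} extends to a smooth $G\times SO(2)$-invariant metric on $F\times S^2$ with $\Ric g=cT_F+b\sigma$. Moreover,
\begin{align}\label{eq_GB}
2b+\int_0^{r_*}A|\dot w|^2\,dr\le2.
\end{align}
\end{proposition}

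\begin{proof}
We use the standard formulas for the Ricci curvature of a metric of cohomogeneity one; see~\cite{GZ02}. The flow of an invariant vector field on $F$ preserves $Q$ and each $\mathfrak m_i$, so such a field is Killing for every invariant metric. Consequently, invariant symmetric tensors on $F$ are divergence-free, and the mixed components of $\Ric g$ vanish. The first three equations in~\eqref{eq_ODE} say that $\Ric g=cT_F+b\sigma$ on the level sets of $r$. Given these equations, the remaining component $Z=\Ric g(\partial_r,\partial_r)-b\dot t^2$ equals
\begin{align*}
Z=2\dot\tau\frac{\dot A}A+\Big(1-\frac1n\Big)\dot\tau^2-|\dot w|^2-b\dot t^2-e^{-2\tau/n}\Phi_c(w)+\frac{b\sin^2t}{A^2}.
\end{align*}
Differentiating and using all of~\eqref{eq_ODE}, we find $\dot Z=-2LZ$. Thus, $A^2e^{2\tau}Z$ is constant. It tends to~0 as $r\to0$, so $Z=0$.

Adding the $rr$ and $\theta\theta$ components of the Ricci equation gives
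\begin{align}\label{eq_Gauss}
-2\ddot A=bA\Big(\dot t^2+\frac{\sin^2t}{A^2}\Big)+\frac d{dr}(A\dot\tau)+A\Big(\frac{\dot\tau^2}n+|\dot w|^2\Big).
\end{align}
The first term on the right is at least $2b\dot t\sin t$. Integration yields~\eqref{eq_GB}.

The system~\eqref{eq_ODE} is invariant under $(r,t)\mapsto(2r_*-r,\pi-t)$. By condition~2, the solution extends smoothly to $(0,2r_*)$ by reflection. It remains to examine the pole $r=0$. Choose an isothermal radius $R$ with $dR/R=dr/A$, so that
\begin{align*}
dr^2+A^2d\theta^2=e^{2\phi}(dR^2+R^2d\theta^2).
\end{align*}
The ratio $R/r$ has a positive limit, and $d\phi/dR=(\dot A-1)/R$ is bounded. Let
\begin{align*}
\varphi=(\sin t\cos\theta,\sin t\sin\theta,\cos t).
\end{align*}
Then $Y=(\phi,\tau,w,\varphi)$ is Lipschitz on a Euclidean disc with polar coordinates $(R,\theta)$. The last equation in~\eqref{eq_ODE} reads
\begin{align*}
\Delta\varphi+|\nabla\varphi|^2\varphi+\nabla\tau\cdot\nabla\varphi=0.
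\end{align*}
Together with the first two equations and~\eqref{eq_Gauss}, it forms a system $\Delta Y=\mathcal F(Y,\nabla Y)$ on the punctured disc, with $\mathcal F$ smooth. As $Y$ is Lipschitz, the system holds weakly across the origin, and elliptic regularity shows that $Y$ is smooth. Because $t/R$ has a positive limit, $\varphi$ is a local diffeomorphism at the origin. Therefore, $g$ is smooth on $F\times S^2$.
\end{proof}

\section{The general results}\label{sec_gen}

\subsection{Inhomogeneous metrics with prescribed homogeneous Ricci curvature}

We impose the following requirement on $h_0$. Sections~\ref{sec_Wallach} and~\ref{sec_flag} provide examples.

\begin{hypothesis}\label{hyp}
The tensor field $T_F=\Ric h_0$ is positive-definite, and the operator $\Gamma$ is invertible with exactly one positive eigenvalue, counted with multiplicity. Equivalently, a multiple of $h_0$ is a non-degenerate critical point of co-index one of $S$ on $\mathcal M_{T_F}$.
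\end{hypothesis}

For $\kappa>0$, let $T_\kappa=T_F+\kappa\sigma$. This is a positive-definite $G\times SO(3)$-invariant tensor field on $M=F\times S^2$.

\begin{theorem}\label{thm_main}
Let Hypothesis~\ref{hyp} hold. For every $\kappa\in(0,1)$, there exist smooth metrics $g_1,g_2,\ldots$ on $M$ and a strictly decreasing sequence $c_1,c_2,\ldots$ converging to~$1$ such that
\begin{align*}
\Ric g_k=c_kT_\kappa.
\end{align*}
These metrics are $G\times SO(2)$-invariant and pairwise non-homothetic. None of them is homogeneous.
\end{theorem}

\begin{theorem}\label{thm_none}
For all but finitely many $\kappa>0$, no $G\times SO(3)$-invariant metric on $M$ has Ricci curvature proportional to $T_\kappa$. If $G$ and $H$ have the same rank, then for all but finitely many $\kappa>0$, the same is true of metrics that are homogeneous under any group.
\end{theorem}

\begin{remark}
Non-degenerate critical points persist when $T_F$ is perturbed. Hence the tensor fields covered by Theorem~\ref{thm_main} and their positive multiples form an open set in the space of $G\times SO(3)$-invariant symmetric tensor fields on $M$.
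\end{remark}

We prove Theorem~\ref{thm_main} in Subsections~\ref{subsec_bif}--\ref{subsec_proof} and Theorem~\ref{thm_none} in Subsection~\ref{subsec_none}. Denote by $\gamma$ the positive eigenvalue of $\Gamma$ and by $w_*$ a corresponding unit eigenvector. We decompose $V$-valued functions as $w=uw_*+v$ with $v\perp w_*$.

\subsection{The branches of solutions}\label{subsec_bif}

It is convenient to rewrite~\eqref{eq_ansatz} as
\begin{align*}
g=e^{2\tau/n}\big(\rho^2(dy^2+\alpha^2d\theta^2)+h_w\big),\qquad y\in[0,\pi/2],
\end{align*}
where $\rho>0$ is a parameter. Thus, $dr=\rho e^{\tau/n}dy$ and $A=\rho e^{\tau/n}\alpha$. Primes denote derivatives in $y$. Integrals without limits are over $[0,\pi/2]$.

Let $X$ be the space of real $C^1$ functions on $[0,\pi/2]$ vanishing at~0, and let
\begin{align*}
\mathcal B=C^1([0,\pi/2],V)\times X^3.
\end{align*}
With each $U=(w,\tau,\beta,\zeta)\in\mathcal B$, we associate
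\begin{align*}
\alpha&=e^\beta\sin y, & W&=\alpha e^\tau, & q(y)&=-\int_y^{\pi/2}\frac{e^{\zeta-\beta}-1}{\sin y}\,dy,\\
\tan\frac t2&=e^q\tan\frac y2, & \psi(y)&=b\int_y^{\pi/2}\frac{e^\tau\sin^2t}\alpha\,dy, & c&=\frac{\int WS(h_w)}{\int W\Psi(w)}.
\end{align*}
The constant $b>0$ is determined by $\psi(0)=1$. The function $t$ increases from $0$ to $\pi/2$, and
\begin{align}\label{eq_tpsi}
t'=\frac{e^\zeta\sin t}\alpha,\qquad \psi'=-be^{\tau-\zeta}\,t'\sin t.
\end{align}
We call $(\rho,U)$ a \emph{solution} if it satisfies the base equations
\begin{align}\label{eq_base}
\alpha'+\frac{\alpha\tau'}n=e^{-\tau}\psi,\qquad \zeta'+\tau'=-\frac{2\sinh\zeta\cos t}\alpha,
\end{align}
and the fibre equations
\begin{align}\label{eq_fibre}
(W\tau')'=\rho^2W\Phi_c(w),\qquad (Ww')'=-\tfrac12\rho^2W\nabla\Phi_c(w),\qquad w'(0)=w'(\pi/2)=0.
\end{align}
The choice of $c$ ensures that $\tau'(\pi/2)=0$. The base equations imply
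\begin{align*}
e^\tau\dot A=\psi,\qquad (Wt')'=\frac{W\sin t\cos t}{\alpha^2}.
\end{align*}
Hence every solution meets the assumptions of Proposition~\ref{prop_ODE}. It yields a metric on $M$ with $\Ric g=cT_F+b\sigma$, and
\begin{align}\label{eq_GB2}
b\le1,\qquad \int\alpha|w'|^2\le2.
\end{align}
Our goal is to find solutions with $b=\kappa c$. The \emph{trivial} solutions $(\rho,0)$ are the product metrics $h_0+\rho^2\sigma$, for which $b=c=1$.

\begin{lemma}\label{lem_base}
Suppose Lipschitz functions $\tau,\beta,\zeta$ vanish at~$0$ and satisfy~\eqref{eq_base}. If $|\tau'|\le\Lambda$, then $|\beta'|+|\zeta'|\le C$ and $t\le Cy$, where $C$ depends only on $\Lambda$. If $\tau=0$, then $\beta=\zeta=0$ and $b=1$.
\end{lemma}

\begin{proof}
Since $\cos t\ge0$, the second equation in~\eqref{eq_base} gives $|\zeta(y)|\le\int_0^y|\tau'|$. The first one reads
\begin{align}\label{eq_alpha}
e^{\tau/n}\alpha=\int_0^ye^{(1/n-1)\tau}\psi.
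\end{align}
As $\psi\le1$, we obtain $\alpha\le y+Cy^2$. Therefore, $(\log\tan\frac t2)'=e^\zeta/\alpha\ge1/y-C$. Integrating from $\pi/2$, we find $t\le Cy$. By~\eqref{eq_tpsi}, $b\le C$ and $1-\psi\le Cy^2$. Now~\eqref{eq_alpha} shows that $\alpha\ge y-Cy^2$ and that $e^{\tau/n}\alpha$ is increasing, whence $|\beta|\le Cy$. The bounds on $\beta'$ and $\zeta'$ follow from~\eqref{eq_base}.

If $\tau=0$, then $\zeta=0$, $b=1$ and $\alpha'=\psi=\cos t$. It follows that $t'=\sin t/\alpha$ is constant. Thus, $t=y$ and $\alpha=\sin y$.
\end{proof}

In particular, a solution with $w=0$ is trivial, because it has $c=1$ and $\tau=0$. Let $\mathcal C$ be the closure in $(0,\infty)\times\mathcal B$ of the set of non-trivial solutions. Define $\rho_k>0$ by
\begin{align*}
\rho_k^2\gamma=2k(2k+1),\qquad k\in\mathbb N.
\end{align*}

\begin{lemma}\label{lem_bif}
The following statements hold:
\begin{enumerate}
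\item A closed set of solutions on which $U$ and $\log\rho$ are bounded is compact.
\item The trivial solutions in $\mathcal C$ are the points $(\rho_k,0)$. For a non-trivial solution near $(\rho_k,0)$, the function $u$ has exactly $k$ zeros.
\item The component of $\mathcal C$ containing $(\rho_k,0)$ is non-compact or contains another trivial solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\mathcal K(\rho,U)=(\tilde w,\tilde\tau,\tilde\beta,\tilde\zeta)\in\mathcal B$ by
\begin{align*}
\tilde\tau'&=\frac{\rho^2}W\int_0^yW\Phi_c(w),\qquad
e^{\tilde\beta}\sin y=e^{-\tilde\tau/n}\int_0^ye^{(1/n-1)\tilde\tau}\psi,\\
\tilde\zeta'+2\tilde\zeta\cot y&=-\tilde\tau'+\frac{2(\zeta\cos y-e^{-\beta}\sinh\zeta\cos t)}{\sin y},\\
\tilde w''+\tilde w'\cot y-\tilde w&=-w-(\beta+\tau)'w'-\tfrac12\rho^2\nabla\Phi_c(w),\qquad \tilde w'(0)=\tilde w'(\pi/2)=0.
\end{align*}
The map $\mathcal K$ is smooth, and the solutions are the pairs with $\mathcal K(\rho,U)=U$.

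On bounded sets, $\tilde\tau$, $\psi$ and $\tilde w$ are bounded in $C^2$. The last numerator in the second line is the product of $\zeta$ with a function bounded in $X$, so the fraction is bounded in the Lipschitz norm. Moreover, $\tilde\beta$ depends continuously on $(\tilde\tau,\psi)\in C^1\times C^1$, and $\xi\mapsto\xi'+2\xi\cot y$ is an isomorphism from $X$ onto $C^0$. Hence $\mathcal K$ is compact, which proves statement~1.

The derivative of $\mathcal K(\rho,\cdot)$ at~0 splits into a block acting on $w$ and a block acting on $(\tau,\beta,\zeta)$. The latter is independent of $\rho$, and we claim that~1 is not among its eigenvalues. Indeed, a fixed vector has $\tau=\zeta=0$. When $\tau=\zeta=0$, we have $\psi=\cos t$. The linearised equations are therefore
\begin{align*}
q'\sin y=-\beta,\qquad (\beta\sin y)'=-q\sin^2y,\qquad q(\pi/2)=0.
\end{align*}
They imply $\int(q'^2+q^2)\sin^2y=0$, so $\beta=0$.

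The block acting on $w$ is diagonalised by products of the Legendre polynomials $P_{2j}(\cos y)$, $j\ge0$, with eigenvectors of $\Gamma$. Its eigenvalues are
\begin{align*}
\frac{1+\rho^2\lambda}{1+2j(2j+1)},
\end{align*}
where $\lambda$ runs over the spectrum of $\Gamma$. By Hypothesis~\ref{hyp}, one of them equals~1 precisely when $\rho=\rho_k$ for some $k$. It is then simple and crosses~1 transversally. Thus, the Leray--Schauder index of the trivial solution changes sign at $\rho_k$.

Rabinowitz's theorem~\cite{R71}, in the form given in~\cite[Section~II.3]{K12}, states that such a change of index makes $(\rho_k,0)$ a bifurcation point and forces the alternative in statement~3. At other trivial solutions, the implicit function theorem excludes bifurcation. Finally, if non-trivial solutions converge to $(\rho_k,0)$, compactness shows that $U/\|U\|$ subconverges to a non-zero multiple of $(P_{2k}(\cos y)w_*,0,0,0)$. The function $P_{2k}(\cos y)$ has exactly $k$ zeros in $[0,\pi/2]$, all simple and interior.
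\end{proof}

\subsection{Solutions of high frequency}

We measure the oscillation by the weighted norm
\begin{align*}
\|w\|_\rho=\sup_ym(y)\big(\rho|w|+|w'|\big),\qquad m(y)=(y+1/\rho)^{1/2}.
\end{align*}
Also, we set $\mu=\rho^2(c-1)\Psi(0)$. The next result identifies the limits of solutions as $\rho\to\infty$.

\begin{proposition}\label{prop_avg}
Consider a sequence of non-trivial solutions with $\rho\to\infty$ and
\begin{align}\label{eq_apriori}
\sup_y(|\tau|+|\beta|)\le\Lambda_0,\qquad \|w\|_\rho\le\Lambda_1.
\end{align}
After finitely many terms are discarded, the following statements hold:
\begin{enumerate}
\item The numbers $\mu$ are bounded, and the functions $\tau,\beta,\zeta$ are bounded in $C^1$.
\item The functions $u$ and $u'$ have no common zeros. The number of zeros of $u$ is $(\sqrt\gamma/2+o(1))\rho$.
\item Along a subsequence, $\mu$ and $b$ converge, and $\tau,\beta,\zeta$ converge uniformly to a Lipschitz solution of~\eqref{eq_base}. Denote the limits by the same letters. There exists $I\ge0$ such that
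\begin{align}\label{eq_avg}
W\tau'=Iy-\mu\int_0^yW,\qquad \tau'(\pi/2)=0,\qquad I\int e^{-\tau}\le2,\qquad b\le1.
\end{align}
Furthermore, $\limsup\|w\|_\rho^2\le C_0I$, where $C_0$ depends on $\Lambda_0$ but not on $\Lambda_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\epsilon=\|w\|_\rho>0$. Constants denoted by $C$ may depend on $\Lambda_0$ and $\Lambda_1$. Those denoted by $C_1,C_2,\ldots$ do not depend on $\Lambda_1$.

\emph{Step 1: first estimates.} We have $y/C_1\le W\le C_1y$ and $|w|\le\epsilon/(\rho m)\le\epsilon\rho^{-1/2}$. Since $c-1=\int W\Phi_1(w)/\int W\Psi(w)$, it follows that
\begin{align*}
|\mu|\le C\epsilon^2,\qquad \rho^2|\Phi_c(w)|\le C\epsilon^2m^{-2}.
\end{align*}
By~\eqref{eq_fibre}, $|\tau'|\le C$. Lemma~\ref{lem_base} now gives statement~1. The first base equation is equivalent to
\begin{align}\label{eq_W}
W'=\psi+\Big(1-\frac1n\Big)W\tau'.
\end{align}
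Both $\psi'$ and $(W\tau')'$ are bounded, so $W''=O(1)$ and $W'=1+O(y)$. Consequently,
\begin{align}\label{eq_W2}
\frac{W'}W=\frac1y+O(1),\qquad \frac{(\sqrt W)''}{\sqrt W}=-\frac1{4y^2}+O\Big(\frac1y\Big).
\end{align}
The equation for $w$ takes the form
\begin{align}\label{eq_w}
\frac{(Ww')'}W+\rho^2\Gamma w=f,\qquad f=\rho^2\Big(\Gamma w-\frac12\nabla\Phi_c(w)\Big),\qquad |f|\le\frac{C\epsilon^2}{m^2}.
\end{align}

\emph{Step 2: the component $v$ is negligible.} Let $\chi=(K^2\rho^{-2}+\sin^2y)^{-1/2}$ for a constant $K>0$. Then $\chi'$ vanishes at both endpoints, and
\begin{align*}
\Big|\frac{(W\chi')'}W\Big|\le C\chi^3\le\frac{C\rho^2}{K^2}\chi.
\end{align*}
The operator $\Gamma$ is negative-definite on $w_*^\perp$. If $K$ is fixed and large, a multiple of $\epsilon^2\rho^{-2}\chi$ is therefore a barrier for each eigencomponent of $\pm v$ in~\eqref{eq_w}. As $\chi$ is comparable to $m^{-2}$, the maximum principle yields
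\begin{align}\label{eq_v}
|v|\le\frac{C\epsilon^2}{\rho^2m^2},\qquad |(Wv')'|\le\frac{C\epsilon^2W}{m^2}.
\end{align}
These bounds imply $|v'|\le C\epsilon^2/(\rho m^2)$. To see this for $y\le2/\rho$, integrate the second one from~0. For $y\ge2/\rho$, apply the mean value theorem on $[y-1/\rho,y]$ and then integrate. Hence $\|v\|_\rho\le C\epsilon^2\rho^{-1/2}=o(\epsilon)$.

\emph{Step 3: the amplitude of $u$.} Write $f_*=\langle f,w_*\rangle$ and $a=(u'^2+\rho^2\gamma u^2)^{1/2}$. Let $y_1=1/(2\rho\sqrt\gamma)$. On $[0,y_1]$, we have $W'>0$, so $(a^2)'\le2a|f_*|$ and $a\le a(0)+C\epsilon^2$. Since $a(0)=\rho\sqrt\gamma|u(0)|$, this gives
\begin{align}\label{eq_pole}
|u-u(0)|\le\frac{|u(0)|}2+\frac{C\epsilon^2}\rho,\qquad \frac{a(0)}2-C\epsilon^2\le a\le a(0)+C\epsilon^2\qquad\text{on }[0,y_1].
\end{align}

On $[y_1,\pi/2]$, set $z=\sqrt W\,u$ and $E=z'^2+\rho^2\gamma z^2$. By~\eqref{eq_W2}, the quantities $E$ and $m^2a^2$ are comparable there, with constants independent of $\Lambda_1$. We compute
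\begin{align}\label{eq_E}
E'=2\frac{(\sqrt W)''}{\sqrt W}zz'+(2Wu'+W'u)f_*.
\end{align}
The first term on the right is at most $\omega E$ in absolute value, where
\begin{align*}
\omega=\frac1{\rho\sqrt\gamma}\Big(\frac1{4y^2}+\frac Cy\Big),\qquad \int_{y_1}^{\pi/2}\omega\le\frac12+o(1).
\end{align*}
We claim that the integral of the second term over any subinterval is $o(\epsilon^2)$, uniformly. By Taylor's formula and~\eqref{eq_v},
\begin{align*}
f_*=p_2\rho^2u^2+p_0+\tilde f,\qquad |p_0|\le C\epsilon^2,\qquad |\tilde f|\le\frac{C\epsilon^3}{\rho m^3},
\end{align*}
where $p_0$ and $p_2$ are independent of $y$, and $p_2$ depends only on $h_0$. Put $p=p_2\rho^2u^3/3+p_0u$. Then
\begin{align*}
(2Wu'+W'u)f_*=2(Wp)'-2W'p+2Wu'\tilde f+W'uf_*.
\end{align*}
Each of the last three terms is bounded by $C\epsilon^3/(\rho m^3)$, whose integral is at most $C\epsilon^3\rho^{-1/2}$. Also, $|Wp|\le C\epsilon^3\rho^{-1/2}$. This proves the claim.

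Gr\"onwall's inequality applied to~\eqref{eq_E} in both directions, together with~\eqref{eq_pole}, shows that
\begin{align*}
\sup_yma\le C_2\inf_yma+o(\epsilon).
\end{align*}
By Step~2, $\epsilon\le C_3\sup ma+o(\epsilon)$. Therefore,
\begin{align}\label{eq_amp}
ma\ge\epsilon/C_4\qquad\text{on }[0,\pi/2].
\end{align}
In particular, $u$ and $u'$ have no common zeros.

By~\eqref{eq_pole} and~\eqref{eq_amp}, $u$ does not vanish on $[0,y_1]$. On $[y_1,\pi/2]$, write $\rho\sqrt\gamma\,u=a\cos\vartheta$ and $u'=-a\sin\vartheta$. Equation~\eqref{eq_w} gives
\begin{align*}
\vartheta'=\rho\sqrt\gamma-\Big(\frac{W'}W\sin\vartheta+\frac{f_*}a\Big)\cos\vartheta=\rho\sqrt\gamma+O\Big(\frac1y\Big).
\end{align*}
Since $\vartheta'>0$ at the zeros of $u$, their number is $\rho\sqrt\gamma/2+O(\log\rho)$. This proves statement~2.

\emph{Step 4: averaging.} Pass to a subsequence along which $\mu$ converges, $\tau,\beta,\zeta$ converge uniformly, and $E(\pi/2)$ tends to a limit $2I$. Then $q,t,b,\psi$ converge as well, and the base equations persist in the limit. By~\eqref{eq_amp}, $\limsup\epsilon^2\le C_0I$.

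For fixed $y_0>0$, the integral of $\omega$ over $[y_0,\pi/2]$ tends to~0. Hence $E\to2I$ uniformly on this interval, and the same is true of $Wa^2$. The functions $Wa^2$ are uniformly bounded on $[0,\pi/2]$. Next, we integrate the identity
\begin{align*}
(Wuu')'=W(u'^2-\rho^2\gamma u^2)+Wuf_*.
\end{align*}
Both $Wuu'$ and $Wuf_*$ tend to~0 uniformly. It follows that
\begin{align*}
\int_0^yWu'^2\to Iy,\qquad \int_0^yW\rho^2\gamma u^2\to Iy
\end{align*}
uniformly in $y$. By Step~2,
\begin{align*}
\rho^2W\Phi_c(w)=W\rho^2\gamma u^2-\mu W+o(1)
\end{align*}
uniformly. The first two formulas in~\eqref{eq_avg} now follow from~\eqref{eq_fibre}. The last two follow from~\eqref{eq_GB2}, since $\alpha|w'|^2\ge e^{-\tau}Wu'^2$.
\end{proof}

We now bound the limits independently of the constants in~\eqref{eq_apriori}. Set $\mu_*=4n/(n-1)$.

\begin{lemma}\label{lem_limit}
For every $\kappa\in(0,1)$, there exist $I_0$ and $\Lambda_0$ with the following property. Suppose Lipschitz functions $\tau,\beta,\zeta$ vanishing at~$0$ and numbers $I\ge0$ and $\mu\le\mu_*$ satisfy~\eqref{eq_base} and~\eqref{eq_avg}. If $b\ge\kappa$, then
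\begin{align*}
\mu<\mu_*,\qquad I\le I_0,\qquad \sup_y(|\tau|+|\beta|)<\Lambda_0.
\end{align*}
\end{lemma}

\begin{proof}
Let $J=W\tau'$. This function vanishes at both endpoints, so $\mu\ge0$. By~\eqref{eq_W} and~\eqref{eq_avg},
\begin{align*}
J''+\mu\Big(1-\frac1n\Big)J=-\mu\psi.
\end{align*}
If $\mu=\mu_*$, integration against $\sin2y$ gives $\int\psi\sin2y=0$, which is impossible. Hence $\mu(1-1/n)<4$. As~4 is the first Dirichlet eigenvalue of $[0,\pi/2]$, the maximum principle yields $J\ge0$. Consequently, $\tau$ and $W$ are non-decreasing, and
\begin{align*}
-\tau\le\zeta\le0,\qquad J\le Iy,\qquad W\le y+Iy^2.
\end{align*}
The monotonicity of $\tau$ and the third formula in~\eqref{eq_avg} imply $e^{\tau(y)}\ge Iy/2$.

To bound $I$, we use the two expressions
\begin{align*}
\frac1\kappa\ge\frac1b=\int e^{\tau-\zeta}\,t'\sin t=\int\frac{e^{2\tau}\sin^2t}W.
\end{align*}
On $[\pi/4,\pi/2]$, we have $e^\tau\ge\pi I/8$. If $t(\pi/4)\le\pi/4$, the first integral is at least $\pi I/(8\sqrt2)$. Otherwise, the second is at least a universal positive multiple of $I^2/(1+I)$. In both cases, $I\le I_0$ for some $I_0$ depending only on $\kappa$.

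Define $y_2$ by $\psi(y_2)=1/2$. On $[0,y_2]$, we have $W\ge y/2$, whence $\tau'\le2I_0$ and $\tau-\zeta\le2\pi I_0$. By~\eqref{eq_tpsi} and the inequality $b\le1$,
\begin{align*}
\tfrac12=1-\psi(y_2)\le e^{2\pi I_0}\big(1-\cos t(y_2)\big).
\end{align*}
Thus, $t(y_2)$ is bounded away from~0. On the other hand,
\begin{align*}
\frac12=\psi(y_2)\ge\kappa\sin^2t(y_2)\int_{y_2}^{\pi/2}\frac{dy}{y+I_0y^2}.
\end{align*}
This forces $y_2\ge y_*$ for some $y_*>0$ depending only on $\kappa$. Therefore, $W\ge\min\{y,y_*\}/2$, and $0\le\tau'\le I_0y/W$ is bounded in terms of $\kappa$. Lemma~\ref{lem_base} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}\label{subsec_proof}

Fix $\kappa\in(0,1)$. Take $I_0$ and $\Lambda_0$ from Lemma~\ref{lem_limit}, and take $C_0$ from Proposition~\ref{prop_avg}. Choose $\Lambda_1>0$ with $\Lambda_1^2>C_0I_0$. Let $\mathcal O_k$ be the open subset of $(0,\infty)\times\mathcal B$ defined by
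\begin{align}\label{eq_O}
\frac{\rho_k}2<\rho<2\rho_k,\qquad \mu<\mu_*,\qquad \sup_y(|\tau|+|\beta|)<\Lambda_0,\qquad \|w\|_\rho<\Lambda_1,\qquad b>\kappa c.
\end{align}
It contains $(\rho_k,0)$.

Suppose $k$ is large. By Proposition~\ref{prop_avg} and Lemma~\ref{lem_bif}, the set $\mathcal C\cap\overline{\mathcal O_k}$ is compact. For a non-trivial solution in this set, let $N$ be the number of zeros of $u$. These zeros are simple, and they are interior because $u'$ vanishes at the endpoints. Put $N=j$ at $(\rho_j,0)$. Then $N$ is locally constant on $\mathcal C\cap\overline{\mathcal O_k}$. Hence the subset $\mathcal A_k$ on which $N=k$ is compact, and its only trivial solution is $(\rho_k,0)$.

If $\mathcal A_k$ were contained in $\mathcal O_k$, it would be open and closed in $\mathcal C$. This would contradict statement~3 of Lemma~\ref{lem_bif}. Therefore, $\mathcal A_k$ contains a non-trivial solution $(\hat\rho_k,U_k)$ for which one of the inequalities in~\eqref{eq_O} becomes an equality.

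We apply Proposition~\ref{prop_avg} to the sequence $(\hat\rho_k,U_k)$. Statement~2 shows that $\hat\rho_k/\rho_k\to1$. Statement~1 shows that $c\to1$. Thus, every limit in statement~3 has $b\ge\kappa$ and $\mu\le\mu_*$. By Lemma~\ref{lem_limit} and the choice of $\Lambda_1$, the second, third and fourth conditions in~\eqref{eq_O} hold strictly for all large $k$. The only remaining possibility is $b=\kappa c$. Proposition~\ref{prop_ODE} now provides a smooth metric $g_k$ with
\begin{align*}
\Ric g_k=c_kT_F+b\sigma=c_kT_\kappa,\qquad c_k\to1.
\end{align*}

Every limit of this sequence has $b=\kappa<1$, so $\tau\ne0$ by Lemma~\ref{lem_base}. According to~\eqref{eq_avg}, this forces $I>0$ and $\mu>0$. Hence $c_k>1$ for large $k$. After passing to a subsequence and relabelling, we may assume $c_k$ is strictly decreasing. If $g_k$ and $g_l$ are homothetic, then $c_kT_\kappa$ and $c_lT_\kappa$ are isometric. Comparing their volumes, we conclude that $k=l$.

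Finally, suppose a connected group of isometries of $g_k$ acts transitively. It preserves $\Ric g_k$ and hence the product metric $T_\kappa$. On a product of compact manifolds, the identity component of the isometry group is the product of those of the factors. Therefore, the group permutes the submanifolds $F\times\{p\}$, and their second fundamental forms have constant norm. The form vanishes when $p$ is a pole, so $w$ is constant. This is impossible because $u$ has a simple zero. \qed

\subsection{Proof of Theorem~\ref{thm_none}}\label{subsec_none}

A $G\times SO(3)$-invariant metric on $M$ is the product of an invariant metric $h$ on $F$ and a round metric. If its Ricci curvature is $cT_\kappa$, then $c\kappa=1$, and $c$ is a critical value of the function $h\mapsto S(h)/\tr_hT_F$. This function is smooth and semialgebraic, so it has finitely many critical values. The first assertion follows.

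Assume $G$ and $H$ have the same rank, so that $M$ has positive Euler characteristic. Suppose $\Ric g=cT_\kappa$ and a compact connected group $K$ acts transitively and effectively by isometries of $g$. As above, $K\subset G_F\times SO(3)$, where $G_F$ is the identity component of the isometry group of $(F,T_F)$. The projection of $K$ to $SO(3)$ is onto. Let $K'$ be the identity component of its kernel. Then $K$ is locally $K'\times SU(2)$.

The isotropy group of $K$ has maximal rank, so $K$ is semisimple and the isotropy algebra splits accordingly. Every $K$-invariant metric is therefore locally the product of a metric on a $K'$-orbit and a round metric on a 2-sphere. The $K'$-orbits are the submanifolds $F\times\{p\}$. Since $T_\kappa$ is also $K$-invariant, the spheres are tangent to the factor $S^2$. Again, $c\kappa=1$, and $c$ is a critical value of $S(h)/\tr_hT_F$, now on the set of $K'$-invariant metrics on $F$. The compact group $G_F$ has finitely many conjugacy classes of connected semisimple subgroups. Hence there are finitely many possibilities for $c$. \qed

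\section{Generalised Wallach spaces}\label{sec_Wallach}

In this section, $F$ is a generalised Wallach space with inequivalent isotropy summands, as in~\cite[Section~4]{P18}. Thus, $G$ is semisimple, $s=3$, and $[ijk]$ vanishes unless $i,j,k$ are distinct. We assume $[123]>0$ and take $Q$ to be the negative of the Killing form.

\begin{theorem}\label{thm_Wallach}
Suppose $h_0=\sum_ix_iQ|_{\mathfrak m_i}$ has positive Ricci curvature and one of $x_1,x_2,x_3$ exceeds the sum of the other two. Then Hypothesis~\ref{hyp} holds. Such metrics exist on $F$.
\end{theorem}

\begin{proof}
Modulo constants, we may set $\xi_3=0$ in~\eqref{eq_Hess}. Then $\mathcal Q$ is a negative multiple of
\begin{align*}
x_1^2\xi_1^2+x_2^2\xi_2^2+(x_3^2-x_1^2-x_2^2)\xi_1\xi_2.
\end{align*}
This form is non-degenerate and indefinite precisely when $|x_3^2-x_1^2-x_2^2|>2x_1x_2$. The inequality says that one of the $x_i$ exceeds the sum of the other two.

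Put $a_i=[123]/d_i$. By~\cite[Lemma~(1.5)]{WZ86}, $a_i\le1/2$, with equality only if $H$ acts trivially on $\mathfrak m_i$. The summands are inequivalent, so we may label them in such a way that $a_1,a_2<1/2$. Differentiating~\eqref{eq_S}, we find that the metric with $(x_1,x_2,x_3)=(1,1,x)$ has Ricci curvature
\begin{align}\label{eq_RicW}
\frac{1-a_1x}2\,Q|_{\mathfrak m_1}+\frac{1-a_2x}2\,Q|_{\mathfrak m_2}+\frac{1+a_3(x^2-2)}2\,Q|_{\mathfrak m_3}.
\end{align}
It meets both requirements when $2<x<\min\{1/a_1,1/a_2\}$.
\end{proof}

\begin{example}
Let $F=SU(3)/T^2$, so that $a_i=1/6$. The tensor~\eqref{eq_RicW} equals
\begin{align*}
\frac{6-x}{12}\big(Q|_{\mathfrak m_1}+Q|_{\mathfrak m_2}+\lambda Q|_{\mathfrak m_3}\big),\qquad \lambda=\frac{4+x^2}{6-x}.
\end{align*}
As $x$ runs over $(2,6)$, the number $\lambda$ runs over $(2,\infty)$, and $(6-x)/12<1/3$. Consider
\begin{align*}
T=Q|_{\mathfrak m_1}+Q|_{\mathfrak m_2}+\lambda Q|_{\mathfrak m_3}+\nu\sigma,\qquad \lambda>2,\quad 0<\nu\le3.
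\end{align*}
By Theorem~\ref{thm_main}, equation~\eqref{eq_PRC} on $SU(3)/T^2\times S^2$ is solvable for infinitely many values of $c$. By Theorem~\ref{thm_none}, for each $\lambda$ and all but finitely many $\nu$, it has no homogeneous solution. The limiting values $\lambda=2$ and $\nu=3$ correspond to a K\"ahler--Einstein metric.
\end{example}

\section{Generalised flag manifolds}\label{sec_flag}

Suppose $G$ is simple and $F$ is a generalised flag manifold with a fixed invariant complex structure. We recall some standard facts from~\cite[Chapter~8]{B87} and~\cite{Ko10}. The isotropy summands are pairwise inequivalent and are indexed by the positive $\mathfrak t$-roots. These are non-negative integer combinations of the simple $\mathfrak t$-roots $\alpha_1,\ldots,\alpha_l$, where $l=b_2(F)$. Every non-simple positive $\mathfrak t$-root is the sum of a simple one and a positive one. The constant $[ijk]$ is positive exactly when one of $i,j,k$ is the sum of the other two.

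Call two simple $\mathfrak t$-roots adjacent if their sum is a $\mathfrak t$-root. The resulting graph is connected because $G$ is simple. An invariant metric is K\"ahler if and only if $x_{i+j}=x_i+x_j$ whenever $i$, $j$ and $i+j$ are positive $\mathfrak t$-roots. All invariant K\"ahler metrics have the same Ricci curvature, namely, the K\"ahler--Einstein metric $h_{KE}$ with Einstein constant~1.

\begin{theorem}\label{thm_flag}
If $b_2(F)\ge2$, then $F$ carries metrics that satisfy Hypothesis~\ref{hyp} and have Ricci curvature arbitrarily close to $h_{KE}$. Consequently, every neighbourhood of the K\"ahler--Einstein metric $h_{KE}+\sigma$ on $F\times S^2$ contains invariant tensor fields $T$ for which~\eqref{eq_PRC} has infinitely many pairwise non-homothetic solutions and no homogeneous solution.
\end{theorem}

\begin{proof}
At a K\"ahler metric $(x_i)$, formula~\eqref{eq_Hess} gives
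\begin{align*}
q_{ijk}=(x_i\xi_i+x_j\xi_j-x_k\xi_k)^2,\qquad k=i+j.
\end{align*}
Thus, $\mathcal Q$ is negative-semidefinite, and its kernel $\mathcal N$ consists of those $\xi$ for which $(x_i\xi_i)$ is additive. An element of $\mathcal N$ is determined by the arbitrary values $\xi_{\alpha_1},\ldots,\xi_{\alpha_l}$. Its other components are weighted means of these values.

Replace $x_i$ by $x_i+\epsilon f_i$. For $\xi\in\mathcal N$, formula~\eqref{eq_Hess} becomes $\mathcal Q(\xi)=\epsilon\mathcal Q_f(\xi)+O(\epsilon^2)$ with
\begin{align*}
\mathcal Q_f(\xi)=\sum_{k=i+j}[ijk]\,\frac{f_k-f_i-f_j}{x_k^2}\,(\xi_i-\xi_j)^2,
\end{align*}
where the sum is over ordered pairs $(i,j)$. It suffices to choose the K\"ahler metric and $f$ so that $\mathcal Q_f$ is non-degenerate on $\mathcal N$ modulo constants and has exactly one positive square. Indeed, for small $\epsilon>0$, the form $\mathcal Q$ then has the same two properties on $\mathbb R^s$ modulo constants, and the Ricci curvature is close to $h_{KE}$.

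Label the simple $\mathfrak t$-roots so that $\alpha_1$ and $\alpha_2$ are adjacent. Set $x_{\alpha_1}=x_{\alpha_2}=\lambda$, and let $x_{\alpha_a}=1$ for $a\ge3$. Among the $\mathfrak t$-roots $n_1\alpha_1+n_2\alpha_2$ with $n_1,n_2\ge1$, choose one, $\eta$, of maximal height. Let $f^0_\eta=1$ and $f^0_i=0$ for $i\ne\eta$.

The terms of $\mathcal Q_{f^0}$ with $k=\eta$ add up to $C\lambda^{-2}(\xi_{\alpha_1}-\xi_{\alpha_2})^2$, where $C$ is independent of $\lambda$. Here, $C>0$ because $\eta$ is the sum of a simple $\mathfrak t$-root and a positive one not proportional to it. In every other non-zero term, $\eta$ is one of $i$ and $j$. Such a term is non-positive and has $x_k\ge1$ by the maximality of $\eta$. It is therefore bounded independently of $\lambda$ when $|\xi_{\alpha_a}|\le1$ for all $a$.

For small $\lambda$, we conclude that $\mathcal Q_{f^0}$ takes a positive value and is non-positive on the hyperplane $\xi_{\alpha_1}=\xi_{\alpha_2}$. Let $f^1_i=1$ for all $i$. Since the adjacency graph is connected, $\mathcal Q_{f^1}$ is negative-definite on $\mathcal N$ modulo constants. Hence $f=f^0+\delta f^1$ has the required properties for small $\delta>0$.

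The last assertion follows from Theorems~\ref{thm_main} and~\ref{thm_none} with $\kappa$ close to~1, since $G$ and $H$ have the same rank.
\end{proof}

\end{document}
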